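\documentclass[11pt]{amsart}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Sem}{Sem}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hS}{\hat{S}}
\newcommand{\hN}{\hat{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\title{A short classification of super-modular categories of rank $8$}
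\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove by hand that a prime super-modular category of rank $8$ has one of three fusion rules. Bruillard, Plavnik, Rowell and Zhang obtained this with computer assistance, assuming bounds on dimensions and fusion multiplicities. Our proof needs no bounds. It rests on two identities for the squares of the twists.
\end{abstract}
\maketitle

\section{Introduction}

One way to organize braided fusion categories is by rank, the number of simple objects. In the unitary setting there are two basic cases, since de-equivariantization makes the M\"uger center either trivial or equivalent to $\sVec$ \cite{DGNO}. The first case is that of modular categories, whose classification in low rank goes back to \cite{RSW}. The second is that of super-modular categories, which model fermionic topological phases \cite{LKW,16fold}.

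The fusion rules of super-modular categories of rank at most $6$ were found in \cite{BGNPRW}. For rank $8$, Bruillard, Plavnik, Rowell and Zhang \cite{BPRZ} exhibited three prime examples. They showed that no other prime fusion rules occur when the dimensions and naive fusion multiplicities are bounded by $14$. Their proof uses Gr\"obner bases and, for three Galois groups, computer searches through Diophantine systems. The bounds make those searches finite. Later computations based on congruence representations reach rank $10$ \cite{CKSY} and rank $26$ \cite{Atlas}, but neither claims a proof of completeness.

Here we give a shorter proof of the theorem of \cite{BPRZ}, with the bounds removed. The notation is recalled in the Appendix.

\begin{theorem}\label{main}
\begin{enumerate}
\item Each of the following centralizers of a fermion in a modular category is a prime super-modular category of rank $8$:
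\begin{enumerate}
\item $\PSU(2)_{14}=\langle f\rangle'\subset\SU(2)_{14}$, with $f$ the object of spin $7$;
\item $[\PSU(2)_6\boxtimes\PSU(2)_6]_{\Z_2}=\langle\overline{(f,\one)}\rangle'\subset([\SU(2)_6\boxtimes\SU(2)_6]_{\Z_2})_0$, with $f$ the object of spin $3$ and $(f,f)$ the condensed boson;
\item $\langle f\rangle'\subset\SO(12)_2$, with $f$ of highest weight $2\varpi_5$ or $2\varpi_6$.
\end{enumerate}
\item Every prime super-modular category of rank $8$ has the fusion rules of one of these.
\item Every other super-modular category of rank $8$ has the fusion rules of $\Sem\boxtimes\PSU(2)_6$, of $\Fib\boxtimes\PSU(2)_6$, or of $\CC\boxtimes\sVec$, where $\CC$ is $\Sem\boxtimes\Fib$, $\Fib\boxtimes\Fib$, $\PSU(2)_7$ or a pointed modular category of rank $4$.
\end{enumerate}
\end{theorem}

Like \cite{RSW,BPRZ}, we divide the problem according to the Galois group. The saving comes from bringing in the twists at the start. Galois symmetry restricts their squares, and the Frobenius--Schur indicator formula, read one character at a time, then gives equations that can be solved directly. We use no classification in lower rank and no minimal modular extension.

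Both tools are known in other forms. The indicator formula is due to Bantay \cite{Bantay} in the modular case, and appears for self-dual objects of premodular and super-modular categories in \cite{Bru,BGNPRW}. In \cite{BPRZ} it supplies an inequality for tensor product $S$-matrices. Galois symmetry of twists was proved for modular categories in \cite{DLN} and applied to their classification in \cite{BNRW}. Schopieray \cite{Sch} has recently studied Galois symmetry for premodular data through modular extensions. We derive the versions that we need from the Drinfeld center. Three further steps follow \cite{BPRZ} closely: the positivity argument in Proposition~\ref{transp}, the discriminant at the end of Proposition~\ref{three}, and the use of the balancing equation to lift naive fusion rules.

Section~\ref{prelim} sets up notation and proves the two identities. Section~\ref{class} determines the possible dimensions and $\hS$-matrices, and Section~\ref{fusion} recovers the fusion rules from them. The Appendix verifies the three constructions.

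\section{Preliminaries}\label{prelim}

General references are \cite{BK,EGNO}. We write tensor products by juxtaposition and direct sums by $+$.

\subsection{Super-modular categories and the fermionic quotient}
A unitary premodular category $\BB$ is \textbf{super-modular} if its M\"uger center is $\sVec=\langle f\rangle$, where $f^2=\one$ and $\theta_f=-1$. It is \textbf{prime} if it has no non-trivial modular subcategory. Write $\tilde S$ for its unnormalized $S$-matrix. Simple objects $X,Y$ centralize each other exactly when $\tilde S_{X,Y}=d_Xd_Y$ \cite{Mu2}. For self-dual $X,Y$ the balancing equation reads
\begin{equation}\label{bal}
\theta_X\theta_Y\tilde S_{X,Y}=\sum_Z N_{X,Y}^Z\,\theta_Zd_Z .
\end{equation}

For simple $X$ we have $\theta_{fX}=-\theta_X$, so $fX$ is isomorphic to neither $X$ nor $X^*$. Choose representatives $X_0=\one,X_1,\dots,X_{r-1}$ of the pairs $\{X,fX\}$, closed under duality. Their classes $x_i$ form a basis of the ring $R=K_0(\BB)/(f-1)$. The structure constants $\hN_{ij}^k=N_{ij}^k+N_{ij}^{fk}$ are the \textbf{naive fusion rules}. Put
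\[
s_{ij}=\tilde S_{X_i,X_j},\qquad \hS=(s_{ij}),\qquad d_i=s_{0i}\ge1,\qquad D^2=\sum_i d_i^2=\tfrac12\dim\BB,\qquad u_i=\theta_{X_i}^2 .
\]
None of these depends on the representatives. The following facts are standard \cite{16fold}, \cite[Proposition 2.7]{BGNPRW}. The matrix $\hS$ is symmetric, $\bar s_{ij}=s_{i^*j}$, and $\hS\bar{\hS}=D^2I$. The $r$ distinct characters of $R$ are $\chi_m(x_i)=s_{im}/d_m$, and their values are cyclotomic integers. Consequently
\begin{equation}\label{codeg}
D^2/d_m^2=\sum_i|\chi_m(x_i)|^2
\end{equation}
is an algebraic integer, and the coefficient of $x_k$ in $z\in R$ is
\begin{equation}\label{ver}
D^{-2}\sum_m\chi_m(z)\,d_m\,\bar s_{km}.
\end{equation}

\subsection{Galois symmetries}
Let $\Gamma$ be the Galois group of a cyclotomic field containing the $120$th roots of unity and the modular data of the Drinfeld center of $\BB$. It permutes the labels by $\sigma\circ\chi_m=\chi_{\sigma m}$. The resulting abelian permutation group $G$ is isomorphic to $\Gal(K/\Q)$, where $K=\Q(\hS)$. Complex conjugation acts by $m\mapsto m^*$. The next lemma is the usual Galois symmetry of $S$-matrices \cite{CG,BPRZ}.

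\begin{lem}\label{gal}
For each $\sigma\in\Gamma$ there are signs $\ep_i$ such that
\[
\sigma(d_i)=\ep_i\,d_{\sigma i}/d_{\sigma0},\qquad s_{i,\sigma0}=\ep_i\,d_{\sigma i},\qquad \ep_j\,s_{i,\sigma j}=\ep_i\,s_{\sigma i,j}.
\]
\end{lem}
\begin{proof}
By \eqref{codeg}, $\sigma(D^2/d_m^2)=D^2/d_{\sigma m}^2$. Dividing the case $m=0$ by the case $m=i$ gives the first formula. The second follows from $\sigma(d_i)=\chi_{\sigma0}(x_i)$. For the third, note that $\sigma(s_{ij})=\chi_{\sigma j}(x_i)\sigma(d_j)=\ep_js_{i,\sigma j}/d_{\sigma0}$ is symmetric in $i$ and $j$.
\end{proof}

\subsection{Two identities for the twists}
Let $\nu_i$ be the second Frobenius--Schur indicator of $X_i$. It is $\pm1$ if $i=i^*$ and $0$ otherwise, and $\nu_0=1$. Define
\[
t=\sum_i d_iu_ix_i\in R\otimes\mathbb{C},\qquad \nu=\sum_i\nu_ix_i\in R .
\]

\begin{Prop}\label{key}
For all $\sigma\in\Gamma$ and all labels $i,m$,
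\begin{align}
u_{\sigma i}&=u_{\sigma0}\,\sigma^2(u_i),\label{tw}\\
|\chi_m(t)|^2&=D^2\chi_m(\nu).\label{fs}
\end{align}
\end{Prop}
\begin{proof}
The center $\ZZ$ of $\BB$ is modular, of dimension $4D^4$ and central charge $1$ \cite{Mu1}. Let $\mathbb S$ be its unnormalized $S$-matrix. We quote two general results.
\begin{itemize}
\item \cite[Theorem II]{DLN}: If $Z\in\ZZ$ is simple and $\hat\sigma Z$ is the simple object whose character is $\sigma(\mathbb S_{-,Z}/d_Z)$, then $\theta_{\hat\sigma Z}=\sigma^2(\theta_Z)$.
\item \cite[Corollary 5.6]{NS}: For simple $W\in\ZZ$ and $V\in\BB$, the number
\[
\nu^W_{2,1}(V)=\frac1{\dim\BB}\sum_{Z}\mathbb S_{W,Z}\,\theta_Z^2\dim\Hom_\BB(Z,V),
\]
summed over the simple objects of $\ZZ$, is the trace of an operator on $\Hom_\BB(W,V^2)$. For $W=\one$ it is the second indicator of $V$.
\end{itemize}
The category $\ZZ$ contains $\BB$ and $\BB^{\rm rev}$ as mutually centralizing subcategories with intersection $\langle f\rangle$. Write $\bar X$ for the copy of $X$ in $\BB^{\rm rev}$. Since $\Hom(X\bar Y,X'\bar Y')\cong\Hom(X'^*X,\bar Y'\bar Y^*)$, the objects $X_j\bar X_k$ and $fX_j\bar X_k$ are simple and pairwise non-isomorphic. Their squared dimensions add up to $2D^4=\frac12\dim\ZZ$, so they are all the simple objects that centralize $f$ \cite{Mu2}. Both $X_j\bar X_k$ and $fX_j\bar X_k$ have squared twist $u_j/u_k$, and their characters restrict to $\chi_j$ on $\BB$ and to $\bar\chi_k$ on $\BB^{\rm rev}$.

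The character of $\hat\sigma X_i$ takes the value $1$ at $f$, and restricts to $\chi_{\sigma i}$ and to the real character $\chi_{\sigma0}$. Hence $\hat\sigma X_i$ is $X_{\sigma i}\bar X_{\sigma0}$ or $fX_{\sigma i}\bar X_{\sigma0}$. This gives \eqref{tw}.

Next, $\nu^f_{2,1}(X_i)=0$ because $\Hom(f,X_i^2)=0$. Also $\mathbb S_{\one,Z}+\mathbb S_{f,Z}$ is $2d_Z$ if $Z$ centralizes $f$, and $0$ otherwise. Adding the formulas for $W=\one$ and $W=f$ gives
\[
D^2\nu_i=\sum_{j,k}\hN_{jk}^i\,d_jd_k\,u_j/u_k .
\]
That is, $D^2\nu=t\bar t$, where $\bar t=\sum_k d_ku_k^{-1}x_k$. Since $d_k$ and $u_k$ are invariant under duality, $\chi_m(\bar t\,)=\overline{\chi_m(t)}$, and \eqref{fs} follows.
\end{proof}

\begin{Cor}\label{vanish}
Every $\chi_m(\nu)$ is non-negative. If $\chi_m(t)=0$, then $\chi_{\sigma m}(t)=0$ for all $\sigma$. If all $u_i=1$, then $G$ fixes $0$.
\end{Cor}
\begin{proof}
The first two claims follow from \eqref{fs}, as $\nu$ has integer coefficients. If all $u_i=1$, orthogonality gives $\chi_m(t)=D^2\delta_{m0}$.
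\end{proof}

\section{Classification in rank $8$}\label{class}

\subsection{Main results}
From now on $r=4$. Write $[k]_n=\sin(k\pi/n)/\sin(\pi/n)$.

\begin{theorem}\label{types}
After relabeling, a super-modular category $\BB$ of rank $8$ is of one of the following types. In types II--V it is self-dual.
\begin{itemize}
\item[I.] $\BB$ is pointed.
\item[II.] $\hS=\begin{pmatrix}1&a\\a&-1\end{pmatrix}\otimes\begin{pmatrix}1&b\\b&-1\end{pmatrix}$ for some $a,b\geq1$.
\item[III.] $\hS=\begin{pmatrix}1&1&2&\sqrt6\\1&1&2&-\sqrt6\\2&2&-2&0\\\sqrt6&-\sqrt6&0&0\end{pmatrix}$.
\item[IV.] The $d_i$ are $1,[2]_9,[3]_9,[4]_9$.
\item[V.] $G$ is transitive, $(d_1,d_2,d_3)=([5]_{16},[7]_{16},[3]_{16})$, and $s_{23}=-d_1$.
\end{itemize}
\end{theorem}

Up to relabeling, an abelian group $G$ that moves $0$ either contains $(01)$ or is one of
\begin{equation}\label{groups}
\langle(01)(23),(02)(13)\rangle,\qquad\langle(01)(23)\rangle,\qquad\langle(012)\rangle,\qquad\langle(0123)\rangle .
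\end{equation}
None of these four groups contains a transposition. For them complex conjugation therefore acts trivially, so $\BB$ is self-dual, $\hS$ is real and all $\nu_i=\pm1$. Theorem~\ref{types} thus follows from Lemma~\ref{int} and Propositions~\ref{transp}--\ref{four}.

\subsection{The $\hS$-matrices}

\begin{lem}\label{int}
If $G$ fixes $0$, or equivalently all $d_i$ are integers, then $\BB$ is pointed.
\end{lem}
\begin{proof}
Let the dimensions be $1\le a\le b\le c$. By \eqref{codeg}, $b^2$ and $c^2$ divide $D^2$, so $D^2=kc^2$ with $k\in\{2,3,4\}$. If $k=4$, all dimensions are $1$. Otherwise $k$ is square-free, so $b\mid c$. If $b\le c/2$, then $D^2<2c^2$. If $b=c$, then $(k-2)c^2=1+a^2$. Both are impossible.
\end{proof}

\begin{lem}\label{prod}
If rows $0$ and $1$ of $\hS$ are $(1,ab,a,b)$ and $(ab,1,-b,-a)$, then $\BB$ is of type I or II.
\end{lem}
\begin{proof}
Assume that $\BB$ is not pointed, and suppose first that it is not self-dual. Row $1$ is real, so $2^*=3$. Then $a=b>1$, $u_2=u_3$ and $\nu=1+\nu_1x_1$. From $\chi_0(\nu)\ge0$ we get $\nu_1=1$, so $\chi_2(\nu)=0$. Orthogonality gives $s_{22}+s_{23}=a^2-1$, so \eqref{fs} says
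\[
0=\chi_2(t)=1-a^2u_1+(a^2-1)u_2 .
\]
Equality in the triangle inequality forces all $u_i=1$. This contradicts Corollary~\ref{vanish} and Lemma~\ref{int}.

So $\hS$ is real. Orthogonality of row $2$ to rows $0$ and $1$ gives two linear equations in $(s_{22},s_{23})$. If $a\ne b$, their only solution is $(-1,ab)$. If $a=b$, then $s_{22}+s_{23}=a^2-1$ and $s_{22}^2+s_{23}^2=a^4+1$, so $\{s_{22},s_{23}\}=\{-1,a^2\}$. If $s_{22}$ were $a^2$, then $X_2$ would generate a symmetric category. Then $a$ would be an integer by Deligne's theorem \cite[\S9.9]{EGNO}, contrary to Lemma~\ref{int}. Thus $(s_{22},s_{23})=(-1,ab)$ in all cases, and orthogonality gives $s_{33}=-1$.
\end{proof}

\begin{lem}\label{double}
If $(01)(23)\in G$, then $\BB$ is of type I or II, or row $1$ of $\hS$ is $(d_1,-1,\pm d_3,\mp d_2)$.
\end{lem}
\begin{proof}
By Lemma~\ref{gal}, row $1$ is $(d_1,\ep_1,\ep_2d_3,\ep_3d_2)$, so $(1+\ep_1)d_1+(\ep_2+\ep_3)d_2d_3=0$. If $\ep_1=-1$, then $\ep_2=-\ep_3$. If $\ep_1=1$, then $\ep_2=\ep_3=-1$ and $d_1=d_2d_3$, and Lemma~\ref{prod} applies.
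\end{proof}

\begin{Prop}\label{transp}
If $(01)\in G$, then $\BB$ is of type I, II or III.
\end{Prop}
\begin{proof}
Let $\sigma$ induce $(01)$ and put $d=d_1$. Lemma~\ref{gal} gives $s_{1j}=\ep_jd_j$ for $j=2,3$. Its last formula with $(i,j)=(1,2)$ gives $\ep_1=1$, so row $1$ is $(d,1,\ep_2d_2,\ep_3d_3)$. The orbit of $0$ is $\{0,1\}$, so the dimensions generate a quadratic field on which $\sigma$ is the conjugation. Hence $v_j=d_j^2/d=\ep_jd_j\sigma(d_j)$ is a positive integer for $j=2,3$. Orthogonality of rows $0$ and $1$ reads $\ep_2v_2+\ep_3v_3=-2$. If $\ep_2=\ep_3$, then both are $-1$ and $v_2=v_3=1$, and Lemma~\ref{prod} applies.

Otherwise we may take $\ep_2=1$, $\ep_3=-1$ and $v_3=v_2+2$. Lemma~\ref{gal} with $(i,j)=(2,3)$ gives $s_{23}=0$. Orthogonality then gives $s_{22}=-(d+1)$ and $s_{33}=d-1$. As $d_2\ne d_3$, we have $(23)\notin G$, so $\chi_2$ and $\chi_3$ are rational. Thus $p=(d+1)/d_2$ and $q=(d-1)/d_3$ are integers with $p>q\ge0$ and $p^2v_2-q^2v_3=4$. By \eqref{ver}, $D^2\hN_{22}^2=(d+1)d_2(v_2-p^2)$, so $v_2\ge p^2$. Therefore
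\[
p^2(p^2-q^2)\le v_2(p^2-q^2)=4+2q^2 .
\]
For $q\ge1$ the left side is at least $3(q+1)^2$, which is too large. So $q=0$ and $p=1$, whence $d=1$, $d_2=2$ and $d_3=\sqrt6$.
\end{proof}

\begin{Prop}\label{klein}
If $G=\langle(01)(23),(02)(13)\rangle$, then $\BB$ is of type II.
\end{Prop}
\begin{proof}
Otherwise Lemma~\ref{double}, applied to each involution, gives $s_{11}=s_{22}=s_{33}=-1$. Then $\hS$ has trace $-2$. But its eigenvalues are $\pm D$, so the trace is an even multiple of $D\ge2$.
\end{proof}

\begin{Prop}\label{two}
If $G=\langle(01)(23)\rangle$, then $\BB$ is of type II.
\end{Prop}
\begin{proof}
By Lemma~\ref{double} we may assume that row $1$ is $(d,-1,d_3,-d_2)$, where $d=d_1$. Let $\sigma$ induce $(01)(23)$, and write $z'=\sigma(z)$ for $z$ in the real quadratic field $K$. Then $d'=-1/d$, $d_2'=d_3/d$ and $d_3'=-d_2/d$. Both $d$ and $e=\chi_2(x_1)=d_3/d_2$ are positive units of norm $-1$. Put
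\[
n=d-d^{-1},\quad \ell=e-e^{-1},\quad y=d_2d_2'=d_2d_3/d,\quad \Delta_d=d+d^{-1},\quad\Delta_e=e+e^{-1}.
\]
Here $n,\ell,y$ are integers and $y>0$, while $\Delta_d$ and $\Delta_e$ change sign under conjugation. From $d_2^2=yd/e$ and $d_3^2=yde$ we get
\[
\delta:=D^2/d=\Delta_d+y\Delta_e .
\]
By \eqref{codeg}, $\delta/y=D^2/(ed_2^2)$ is an algebraic integer. So $y$ divides $\delta$, and $y^2$ divides $\Delta_d^2=n^2+4$. The element $x_1^2-\ell x_1-1$ is killed by $\chi_2$ and $\chi_3$. Applying \eqref{ver} to it gives
\begin{equation}\label{N112}
\hN_{11}^2=(n-\ell)(d_2-d_2')/\delta .
\end{equation}
Finally let $\lambda=\chi_0(\nu)$ and $Q=d\delta\lambda'$. Equation \eqref{fs} for $m=1$ and $m=0$ reads
\begin{equation}\label{Q}
Q=|1-u_1+y(u_2-u_3)|^2,\qquad Q'=\delta\lambda/d=|d^{-1}+du_1+y(e^{-1}u_2+eu_3)|^2 .
\end{equation}
We show that $y=1$ by considering three cases.

\textbf{Case 1:} $\lambda=0$. Eliminating $d_3$ from $\lambda=0$ and $\lambda'=0$ gives
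\[
2d_2=(\nu_3-\nu_1\nu_2)d-(\nu_2+\nu_1\nu_3).
\]
Exactly one of the two brackets vanishes, so $d_2\in\{1,d\}$. Thus $d_2$ is a unit and $y=1$.

\textbf{Case 2:} $\lambda\ne0$ and $u_1=1$. Then $Q\ne0$, so $u_2\ne u_3$. By \eqref{tw}, the automorphism $\sigma^2$ exchanges $u_2$ and $u_3$, and it fixes $K$. Adding the equations \eqref{Q} gives
\[
Q+Q'=\Delta_d^2+y^2\Delta_e^2+2y\Delta_d\re(e^{-1}u_2+eu_3).
\]
So $\Delta_d\re(e^{-1}u_2+eu_3)$ is rational. Its invariance under $\sigma^2$ gives $\re u_2=\re u_3$, since $e\neq1$. Then $\Delta_d\Delta_e\re u_2$ is rational, hence so is $\re u_2$, and $u_2^{12}=1$. Every square in $\Gamma$ fixes the $12$th roots of unity, so $u_3=u_2$. This case does not occur.

\textbf{Case 3:} $\lambda\ne0$ and $u_1\ne1$. Since $y$ divides $\delta$, it divides $Q$, and so by \eqref{Q} it divides $|1-u_1|^2$. This is a non-zero algebraic integer whose conjugates lie in $(0,4]$, so $y\le4$. As $n^2+4$ is divisible by neither $3$ nor $16$, we have $y\le2$.

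Suppose that $y=2$. Both $d$ and $e$ are odd powers of the fundamental unit $\eta$, so $2=d_2^2e/d$ is a square in $K$. Hence $\eta=1+\sqrt2$, $d_2=\sqrt2\,\eta^j$ and $d_3=\sqrt2\,\eta^i$, with $d=\eta^{i+j}$ and $e=\eta^{i-j}$. Here $i,j\ge0$ because dimensions are at least $1$. Moreover $j$ is odd and $i$ is even, because the norms of $d_2$ and $d_3$ are $2$ and $-2$. By \eqref{Q}, both conjugates of $Q$ are at most $6^2$. Since $\lambda\lambda'$ is a positive integer, $\delta^2\le\delta^2\lambda\lambda'=QQ'\le36^2$. For $k=1,3,5$ the number $\eta^k+\eta^{-k}$ is $2\sqrt2$, $10\sqrt2$, $58\sqrt2$. So $\delta\le36$ leaves only $(i,j)=(0,1)$ and $(2,1)$. Then \eqref{N112} gives $\hN_{11}^2=4/3$ and $12/7$ respectively, which is absurd.

Thus $y=1$ and $d=d_2d_3$, and $L=d_2+d_2^{-1}\geq2$ is an integer. Now $\delta=L(d_3+d_3^{-1})$ and $n-\ell=(d_2-d_2^{-1})(d_3+d_3^{-1})$, so \eqref{N112} becomes $\hN_{11}^2=L-4/L$. Hence $L$ is $2$ or $4$. The value $4$ would give $K=\Q(\sqrt3)$, whereas $K=\Q(\sqrt{n^2+4})$ and $3\nmid n^2+4$. So $d_2=1$ and $d_3=d$. Orthogonality gives $s_{22}=-1$, $s_{23}=-d$ and $s_{33}=1$. This is type II with $(a,b)=(1,d)$.
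\end{proof}

\begin{Prop}\label{three}
If $G=\langle(012)\rangle$, then $\BB$ is of type IV.
\end{Prop}
\begin{proof}
Choose $\sigma\in\Gamma$ of odd order inducing $(012)$. Let $j$ run over $\{0,1,2\}=\Z/3$, and put
\[
c=d_3,\qquad y_j=\sigma^j(1/c),\qquad w_j=u_j/u_3,\qquad n=\chi_3(x_3)\in\Z .
\]
By Lemma~\ref{gal}, $|y_j|=d_j/c$. Also $\chi_j(x_3)=1/y_j$, so $\chi_3(x_j)=cy_j/d_j=\pm1$. Orthogonality of rows $0$ and $3$, together with \eqref{codeg}, gives
\[
\sum y_j=-n,\qquad D^2/c^2=n^2+3=1+\sum y_j^2,\qquad\text{hence}\quad\sum y_jy_{j+1}=-1 .
\]
The integer $k=\chi_3(\nu)$ is non-negative and $k\equiv n+1\pmod2$. Equation \eqref{fs} for $m=3$ reads
\begin{equation}\label{z3}
\Bigl|n+\sum y_jw_j\Bigr|^2=(n^2+3)k .
\end{equation}

By \eqref{tw}, $\rho^2(w_j)=w_{\rho j}$ for all $\rho\in\Gamma$. In particular $\sigma^6$ fixes $w_j$, and so does $\sigma^3$ because $\sigma$ has odd order. Thus $\sigma(w_j)=\sigma^4(w_j)=w_{j-1}$, whereas $\sigma(y_j)=y_{j+1}$. Expand \eqref{z3} and average it over $1,\sigma,\sigma^2$. As $(j,m)\mapsto(j+m,j-m)$ is a bijection of $(\Z/3)^2$, the sums over the $y$'s and the $w$'s separate. With $P=w_0+w_1+w_2$ and $T=P+\bar P$, the average is
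\[
n^2-\tfrac13n^2T+(n^2+2)-\tfrac13(|P|^2-3)=(n^2+3)k,
\]
that is,
\begin{equation}\label{avg}
(6-T-3k)\,n^2=9(k-1)+|P|^2 .
\end{equation}
If $w_0$ has order $M$, the squares in $(\Z/M)^\times$ form a group of order $1$ or $3$. So $w_0=\omega\zeta$, where $\omega^{24}=1$ and $\zeta$ has order $9$, $7$ or $1$. Accordingly $P$ is $0$, $\omega(-1\pm\sqrt{-7})/2$ or $3\omega$.

Suppose that $n\ne0$. Then \eqref{avg} shows that $T$ is rational, hence an integer.
\begin{itemize}
\item If $P=0$, then $(2-k)n^2=3(k-1)$. No integer $k$ satisfies this.
\item If $|P|^2=2$, then $|T|\le2$, and the signs in \eqref{avg} force $k\in\{1,2\}$. For $k=1$, $n$ is even and $n^2\mid2$. For $k=2$, $-Tn^2=11$. Both are impossible.
\item If $P=3\omega$, then $(h-k)n^2=3k$, where $h=|1-\omega|^2$ is an integer between $0$ and $4$. If $k=0$, then $\omega=1$ and all $u_i=1$, contrary to Corollary~\ref{vanish}. If $k$ is odd, then $n$ is even and $4\mid3k$. If $k=2$, then $h=8$. If $k\geq4$, the left side is not positive. All of these are impossible.
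\end{itemize}
So $n=0$. The numbers $1/y_j$ are then the roots of $x^3-Cx^2+C$, where $C=\sum1/y_j\neq0$. By \eqref{ver}, $C=3N$ with $N=\hN_{33}^3$. The discriminant $9C^2(4N^2-3)$ is a square because $G$ is cyclic of order $3$, so $N=1$. The roots of $x^3-3x^2+3$ are $1+2\cos(2\pi m/9)=\pm[3]_9/[m]_9$ for $m=1,2,4$. Their absolute values are the numbers $c/d_j$, of which the largest is $c$. Hence $c=[3]_9$ and $\{d_1,d_2\}=\{[2]_9,[4]_9\}$.
\end{proof}

\begin{Prop}\label{four}
If $G=\langle(0123)\rangle$, then $\BB$ is of type II or V.
\end{Prop}
\begin{proof}
Let $\sigma$ induce $(0123)$ and write $(d_1,d_2,d_3)=(a,b,c)$. Apply Lemma~\ref{double} to $\sigma^2$. After exchanging $\sigma$ with $\sigma^{-1}$ and $1$ with $3$ if necessary, we may assume that row $2$ is $(b,c,-1,-a)$. By Lemma~\ref{gal} for $\sigma$, row $1$ is then $(a,\ep_1b,c,\ep_3)$, and $\ep_2=1$. Orthogonality to row $0$ forces $\ep_1=-1$, and the last formula of Lemma~\ref{gal} with $(i,j)=(1,2)$ gives $\ep_3=1$. So $a+c=b(a-c)$. With $h=a-c>0$ we have
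\[
a=\tfrac12(b+1)h,\qquad c=\tfrac12(b-1)h,\qquad D^2=(1+b^2)(1+\tfrac12h^2).
\]

Let $v=u_1$ have order $M$, and let $\sigma$ raise roots of unity to the power $k$. Fourth powers in $\Gamma$ fix all labels, so by \eqref{tw} eighth powers fix $v$. Hence $M\mid480$. Again by \eqref{tw},
\[
u_2=v^{1+k^2},\qquad u_3=u_2v^{k^4},\qquad 1=v^{(1+k^2)(1+k^4)} .
\]
The last exponent is prime to $3$ and is $4$ modulo $8$, so $M\mid20$. Then $k^4\equiv1\pmod M$, which gives $u_2=\pm1$ and $u_3=u_2v$. If $u_2=1$, then $b\chi_2(t)=b+acv-b-acv=0$, and Corollary~\ref{vanish} gives the contradiction $t=0$. So $(u_i)=(1,v,-1,-v)$, and $M$ is $4$ or $20$. Thus
\[
\chi_0(t)=1-b^2+bh^2v,\qquad b\chi_2(t)=2b+\tfrac12(b^2-1)h^2v .
\]
The cross terms cancel in the first of the following sums:
\[
|\chi_0(t)|^2+b^2|\chi_2(t)|^2=(1+b^2)^2(1+\tfrac14h^4),\qquad \chi_0(\nu)+b^2\chi_2(\nu)=(1+b^2)(1+\mu h),
\]
where $\mu=(\nu_1-\nu_3)/2$. By \eqref{fs}, $1+\frac14h^4=(1+\frac12h^2)(1+\mu h)$. If $\mu=\pm1$, then $\mu h$ is a root of the irreducible cubic $x^3-2x^2-2x-4$, which is impossible in the quartic field $K$. So $\nu_1=\nu_3$ and $h=\sqrt2$. Equation \eqref{fs} for $m=0$ now reads
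\[
(1+b^2)^2-4b(b^2-1)\re v=2(1+b^2)\bigl(1+(\nu_1\sqrt2+\nu_2)b\bigr).
\]
Since $c\ge1$, we have $b\ge1+\sqrt2$. In particular $\re v\in K$. The cyclic field $K$ contains $\sqrt2$, so it does not contain $\sqrt5$, and $M\neq20$. Hence $\re v=0$ and $b-b^{-1}=2(\nu_1\sqrt2+\nu_2)$. As $b-b^{-1}\ge2$, both signs are positive, so $b-b^{-1}=2\cot(\pi/8)$. Therefore $b=\cot(\pi/16)=[7]_{16}$, $a=(b+1)/\sqrt2=[5]_{16}$ and $c=(b-1)/\sqrt2=[3]_{16}$.
\end{proof}

\section{Fusion Rules}\label{fusion}

A category of type I is $\CC\boxtimes\sVec$ with $\CC$ pointed and modular \cite[Corollary A.19]{DGNO}, so it is not prime. In the other types all objects are self-dual, so $N_{X,Y}^Z$ is symmetric in $X,Y,Z$. We are free to replace a representative $X$ by $fX$. Note that a subcategory containing both $X$ and $fX$ contains $f$, and so is not modular.

\begin{lem}\label{fII}
In type II the simple objects are $f^iX^jY^k$ with $i,j,k\in\{0,1\}$. One can choose $X$ so that $X^2$ is $\one$, $\one+X$ or $\one+X+fX$, and likewise $Y$. The category is prime exactly when the third rule holds for both.
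\end{lem}
\begin{proof}
Let $X$ and $Y$ correspond to the two tensor factors of $\hS$. The characters show that $XY$ represents the fourth pair of simple objects. They also show that $X^2=\one+pX+qfX$ with $p+q=a-a^{-1}$, and we may assume $p\ge q$. If $p+q\le1$, then $\one$ and $X$ span a modular subcategory, because $\tilde S_{X,X}=-1$.

If $p+q\ge2$, then $a>2$. Equation \eqref{bal} reads $-\theta_X^2=1+(p-q)a\theta_X$, which forces $p=q$ and $\theta_X^2=-1$. Apply \eqref{fs} with $m=0$ to the super-modular subcategory spanned by $\one,f,X,fX$. It gives $(a^2-1)^2=(1+a^2)(1\pm a)$. The sign must be positive, and the equation reduces to $a^2=2a+1$. So $p=q=1$.

If the third rule holds for $X$ and $Y$, the square of each non-invertible simple object contains $X+fX$ or $Y+fY$. Then every non-trivial fusion subcategory contains $f$.
\end{proof}

\begin{lem}\label{fIII}
In type III, $\BB$ is prime, and there are representatives $Z,Y,X$ of dimensions $1,2,\sqrt6$ with
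\[
Z^2=\one,\quad ZY=Y,\quad ZX=fX,\quad Y^2=\one+Z+Y,\quad YX=X+fX,\quad X^2=\one+fZ+Y+fY .
\]
\end{lem}
\begin{proof}
The characters give $x_2^2=1+x_1+x_2$ and $x_2x_3=2x_3$. Choose $Y$ and $Z$ so that $Y^2=\one+Z+Y$. Then $ZY=Y$. Since $s_{23}=0$, equation \eqref{bal} gives $YX=X+fX$. Comparing $Y(YX)$ with $Y^2X$ gives $ZX=fX$, and $X^2$ follows by symmetry of the fusion coefficients.

A fusion subcategory containing $X$ or $fX$ contains $Y$ and $fY$, hence $f$. Any other non-trivial fusion subcategory contains $f$, $Z$ or $fZ$. That object is transparent in it, because $s_{11}=1$ and $s_{12}=2$.
\end{proof}

\begin{lem}\label{fIV}
In type IV, $\BB$ is not prime and has the fusion rules of $\PSU(2)_7\boxtimes\sVec$.
\end{lem}
\begin{proof}
Let $U,V,W$ have dimensions $[2],[3],[4]$, dropping the subscript $9$. These lie between $3/2$ and $3$, so an object with one of these dimensions and no invertible summand is simple. We have $[2]^2=1+[3]$, $[2][3]=[2]+[4]$ and $[2][4]=[3]+[4]$. Hence, for suitable representatives $V$ and $W$,
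\[
U^2=\one+V,\qquad UV=U+W,\qquad UW=V+W',\qquad W'\in\{W,fW\}.
\]
If $W'=fW$, replace $U,W$ by $fU,fW$. So we may assume $W'=W$. Then $V$ and $W$ are polynomials in $U$, and $\one,U,V,W$ span a fusion subcategory with the rules of $\PSU(2)_7$. Its $S$-matrix is $\hS$, so it is modular.
\end{proof}

\begin{lem}\label{fV}
In type V, $\BB$ is prime and has the fusion rules of $\PSU(2)_{14}$.
\end{lem}
\begin{proof}
Let $U,V,W$ have dimensions $[3],[5],[7]$, dropping the subscript $16$. All characters are conjugate to $\chi_0$, so $\chi_0$ is injective on $R$. The naive fusion rules can therefore be read from
\[
[3]^2=1+[3]+[5],\quad[3][5]=[3]+[5]+[7],\quad[3][7]=[5]+2[7],\quad[5]^2=1+[3]+[5]+2[7].
\]
Choose representatives with $U^2=\one+U+V$ and $UV=U+V'+W$, where $V'\in\{V,fV\}$. Then
\[
3=\dim\Hom(UV,UV)=\dim\Hom(U^2,V^2)=1+N_{V,V}^U+N_{V,V}^V .
\]
The last two terms are each at most $1$, so $N_{V,V}^U=1$ and $V'=V$. Next, $UW=V+pW+qfW$ with $p+q=2$. Since $\tilde S_{U,W}=-[5]$, equation \eqref{bal} gives $|p-q|\,[7]\le2[5]<2[7]$, so $p=q=1$.

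These are the rules for tensoring with the spin $1$ object of $\PSU(2)_{14}$. They determine the fusion ring, as $V$ and $W$ are polynomials in $U$. The square of each non-invertible simple object contains $U$, which generates $\BB$. So $\BB$ is prime.
\end{proof}

Theorem~\ref{types} and these lemmas leave three prime fusion rings and give the list in Theorem~\ref{main}(3). The Appendix realizes the three prime rings by the categories in Theorem~\ref{main}(1), which completes the proof.

\section*{Appendix}

If $f$ is a fermion in a unitary modular category, then $\langle f\rangle''=\langle f\rangle$ \cite{Mu2}, so $\langle f\rangle'$ is super-modular. It remains to find the rank and type of each example. We use the standard data of quantum group categories \cite{BK}.

\subsection*{The categories $\PSU(2)_k$}
The simple objects of $\SU(2)_k$ are $V_0,\dots,V_k$, where $V_j$ has spin $j/2$ and dimension $[j+1]_{k+2}$. Those with $j$ even span $\PSU(2)_k$. For $k\equiv2\pmod4$, the object $f=V_k$ is a fermion, $fV_j=V_{k-j}$, and $\langle f\rangle'=\PSU(2)_k$. Thus $\PSU(2)_{14}$ has rank $8$. Its dimensions are $1,[3]_{16},[5]_{16},[7]_{16}$, and it has the fusion rules of Lemma~\ref{fV}, so it is prime.

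The three rules of Lemma~\ref{fII} are those of the semion category $\Sem$, of the Fibonacci category $\Fib$, and of $V_2\in\PSU(2)_6$.

\subsection*{The condensed product}
In $\SU(2)_6\boxtimes\SU(2)_6$ the object $(f,f)$ is a boson. De-equivariantizing its centralizer gives the unitary modular category $([\SU(2)_6\boxtimes\SU(2)_6]_{\Z_2})_0$ \cite{Brug,DGNO}, in which $(f,\one)$ and $(\one,f)$ become the same fermion. The centralizer of this fermion is the image of $\PSU(2)_6\boxtimes\PSU(2)_6$. The boson acts freely on the $16$ simple objects of that product, so the image has rank $8$. The images $X$ and $Y$ of $(V_2,\one)$ and $(\one,V_2)$ both satisfy the third rule of Lemma~\ref{fII}, and $XY$ is simple. This is the prime case of type II.

\subsection*{The category $\SO(12)_2$}
Let $\varpi_1,\dots,\varpi_6$ be the fundamental weights of $D_6$. The simple objects are as follows \cite[\S3]{NR}:
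\begin{itemize}
\item $0,\ 2\varpi_1,\ 2\varpi_5,\ 2\varpi_6$, of dimension $1$;
\item $\varpi_1,\ \varpi_2,\ \varpi_3,\ \varpi_4,\ \varpi_5+\varpi_6$, of dimension $2$;
\item $\varpi_5,\ \varpi_6,\ \varpi_1+\varpi_5,\ \varpi_1+\varpi_6$, of dimension $\sqrt6$.
\end{itemize}
By symmetry we may take $f=2\varpi_6$. It has order $2$ and conformal weight $3/2$, so it is a fermion. It centralizes the weight $\lambda$ exactly when $(\lambda,\varpi_6)\in\Z$. This selects the four invertible objects together with $\varpi_2$, $\varpi_4$, $\varpi_5$ and $\varpi_1+\varpi_6$. So $\langle f\rangle'$ has rank $8$, with $(d_i)=(1,1,2,\sqrt6)$. By Theorem~\ref{types} it is of type III, and by Lemma~\ref{fIII} it is prime.

\end{document}
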